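# Minimizing Bends in Orthogonal Drawings of Partial 2-Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a planar orthogonal drawing with the fewest bends, over all planar embeddings of an $n$-vertex partial 2-tree of maximum degree four, can be computed in $\tilde O(n^{4/3})$ expected time, or deterministically in $n^{4/3+o(1)}$ time. The best previous bound was $O(n^3\log^2 n)$.

## 1 Introduction

A planar drawing of a graph is *orthogonal* if every edge is a chain of horizontal and vertical segments. A point where an edge changes direction is a *bend*. The *bend minimization* problem asks for an orthogonal drawing with the fewest bends of a given planar graph of maximum degree four.

Tamassia [19] solved the problem in polynomial time when the planar embedding is prescribed. When the embedding is free, Garg and Tamassia [14] proved that even deciding whether zero bends suffice is NP-complete. Two classical tractable cases are due to Di Battista, Liotta, and Vargiu [7]. The first, graphs of maximum degree three, now has a linear-time algorithm [12]. For the second, biconnected series-parallel graphs, the bound in [7] is $O(n^4)$. Di Giacomo, Liotta, and Montecchiani [9] lowered it to $O(n^3\log^2 n)$ and extended it to all partial 2-trees.

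Faster algorithms are known for restricted questions. Series-parallel graphs with a prescribed embedding take linear time [10]. Whether a partial 2-tree can be drawn with no bends can be tested in $O(n^2)$ time [11]. Ortali [17] recently gave a $2^{O(k)}n$-time test for series-parallel graphs with $k$ vertices of degree four, and left its extension to bend minimization open. Chaplick et al. [5], whose subject is upward planarity, remark in closing that their techniques might lead to a quadratic bound for bend minimization.

In this paper we show that bend minimization for partial 2-trees is truly subquadratic. It can be solved in $\tilde O(n^{4/3})$ expected time, with no assumption on the embedding, the outer face, or the connectivity. The algorithm computes, for each component in an SPQ-tree, a table giving the number of bends needed for each amount of turning. It has three ingredients.

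First, we use the key idea of [5], which was also applied in [11]. When all choices of the outer face are processed together, a component needs to be described only within the range of turning that *the rest of the graph* can match. With bends there is no such range, since one edge can turn arbitrarily often. We recover the idea by showing that, outside a certain window, the cost of the rest of the graph is linear. Table entries outside the window can then be folded into it without changing the optimum.

Second, we show that these windows have total length $O(n\log^2 n)$. Windows proportional to the sizes of the components could have total length $\Theta(n^2)$.

Third, series compositions require min-plus convolutions. These are easy for convex tables, and convexity has been exploited when the first bend of every edge is free [2]. Our tables need not be convex, but we prove that the total distance of each table from its convex hull is $\tilde O(n)$. A proximity argument then combines two known convolution algorithms [3, 6] into one that is fast on such inputs.

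**Paper organization.** Section 2 contains preliminaries, and Section 3 develops the tools for tables. Sections 4 and 5 treat biconnected graphs, with a fixed and with a free outer face. Section 6 handles cut vertices and proves the main theorem. Section 7 lists open questions.

## 2 Preliminaries

Graphs are simple and have maximum degree at most four. We write $[a,b]$ for an interval of integers, and $\tilde O$ hides factors polylogarithmic in $n$.

A *representation* of a connected graph consists of a planar embedding with a designated outer face, a label in $\{1,2,3,4\}$ for each angle, and an integer *rotation* $\operatorname{rot}(u,v)=-\operatorname{rot}(v,u)$ for each edge. Labels count multiples of $90^\circ$, and rotations count right bends minus left bends. Two conditions are required.

- **(O1)** The labels around each vertex sum to $4$.
- **(O2)** Walk around a face, keeping it on the right. Add the rotations of the edges, and add $2-\alpha$ for each angle with label $\alpha$. The total is $4$ for an inner face and $-4$ for the outer face.

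The *cost* of a representation is the sum of $|\operatorname{rot}|$ over all edges.

**Theorem 1 ([19]).** *An orthogonal drawing with $b$ bends determines a representation of cost at most $b$. A representation of cost $b$ is realized by an orthogonal drawing with $b$ bends, which can be constructed in $O(n+b)$ time.*

The minimum cost is $O(n)$ [1]. By Theorem 1, restricting a representation to a connected subgraph, and adding up the labels of merged angles, gives a representation. By Euler's formula, if (O1) holds and (O2) holds for all faces but one, then (O2) holds for all faces.

The *turn-number* of a directed path is the sum of the rotations of its edges and of $\alpha-2$ over its internal vertices, where $\alpha$ is the sum of the labels on the left of the path at that vertex.

A *partial 2-tree* is a graph with no $K_4$ minor. A biconnected partial 2-tree $B$ with at least three vertices has an *SPQ-tree* $T$, which we regard as unrooted. Its leaves, the *Q-nodes*, correspond to the edges of $B$. Each edge of $T$ therefore splits $B$ into two subgraphs, called *components*. They share exactly two vertices, their *poles*.

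An internal node $\mu$ of $T$ is an *S-node*, with three neighbors, or a *P-node*, with three or four neighbors. Consider an edge $\mu\nu$ of $T$. The component on the side of $\mu$ is composed of the components on the sides of the other neighbors of $\mu$. The composition is in series if $\mu$ is an S-node and in parallel if $\mu$ is a P-node. No two P-nodes are adjacent.

We obtain $T$ in linear time from the SPQR-tree [8, 15] by triangulating each cycle skeleton by repeated halving. Thus *every path of $T$ consisting of S-nodes has $O(\log n)$ nodes*.

The *min-plus convolution* of $f$ and $g$ is $(f*g)(x)=\min_{a+b=x}(f(a)+g(b))$. A *sequence* is an integer-valued map on a finite interval, and counts as $+\infty$ elsewhere in a convolution. Its *hull* $\breve f$ is its greatest convex minorant, which can be computed in linear time. Its *gap* is $\gamma_f=f-\breve f$.

**Theorem 2.** *Let $f$ and $g$ be sequences of total length $N$ with polynomially bounded entries.*

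(a) *([3], using [4]) If all gaps of $f$ and $g$ are at most $\Delta$, where $\Delta\ge1$, then $f*g$ can be computed deterministically in $\tilde O(N\Delta)$ time.*

(b) *If $f$ and $g$ are nondecreasing with entries in $[0,O(N)]$, then $f*g$ can be computed in $\tilde O(N^{3/2})$ expected time [6], and deterministically in $N^{3/2+o(1)}$ time [16].*

We call $f$ *$\lambda$-Lipschitz* if consecutive values differ by at most $\lambda$. Part (b) also applies to $O(1)$-Lipschitz sequences, after adding the same linear function to both and subtracting constants.

Part (b) is our only use of randomness. Below we state expected running times. Its deterministic version costs an extra factor $n^{o(1)}$.

## 3 Operations on Tables

From now on a *function* maps $\mathbb Z$ to the nonnegative integers. We combine functions in two ways.

- An *S-operation* maps $f_1,f_2$ to the function $x\mapsto\min_{c\in C}(f_1*f_2)(x+c)$, for a nonempty set $C\subseteq[-8,8]$.
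- A *P-operation* maps $f_1,\dots,f_k$, with $k\in\{2,3\}$, to the function $x\mapsto\min_{c\in C}\sum_i f_i(x+c_i)$, for a nonempty set $C\subseteq[-8,8]^k$.

The numbers $c$ and $c_i$ are the *shifts* of the operation.

A function $f$ *grows at rate $j$ beyond $w$*, where $w\ge0$ and $j$ may be negative, if
$$f(x+1)-f(x)\ge j\quad\text{and}\quad f(-x-1)-f(-x)\ge j\qquad\text{for all }x\ge w.$$
For an integer $\lambda\ge1$, a *$(\lambda,w)$-function* is a $\lambda$-Lipschitz function that grows at rate $\lambda$ beyond $w$. It is linear on each side of the *window* $[-w,w]$. We store its restriction $\bar f$ to the window, called its *table*, and can then evaluate it anywhere in constant time.

Let $V_\lambda(x)=\lambda|x|$. A $(\lambda,w)$-function satisfies $f=\bar f*V_\lambda$, and $V_\lambda*V_{\lambda'}=V_{\min(\lambda,\lambda')}$. A sequence can be convolved with $V_\lambda$ in linear time, by one sweep in each direction.

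**Lemma 1.** *Let each $f_i$ be $\lambda_i$-Lipschitz and grow at rate $j_i$ beyond $w_i$, and let $N=8+\sum_i w_i$. The result of an S-operation is $(\min_i\lambda_i)$-Lipschitz and grows at rate $\min_i j_i$ beyond $N$. The result of a P-operation is $(\sum_i\lambda_i)$-Lipschitz and grows at rate $\sum_i j_i$ beyond $N$.*

*Proof.* Pointwise minima preserve Lipschitz bounds and growth rates. This proves the claim for P-operations.

The result $h$ of an S-operation is a minimum of horizontal and vertical translates of $f_1$, and also of such translates of $f_2$. This gives the Lipschitz bound. For $x\ge N$, write $h(x+1)=f_1(x_1)+f_2(x_2)$ with $x_1+x_2=x+1+c>w_1+w_2$. Some $x_i$ exceeds $w_i$, and decreasing it by one shows that $h(x)\le h(x+1)-j_i$. Negative arguments are symmetric. ∎

The *defect* of a sequence $f$ is $\operatorname{def}(f)=\sum_x\gamma_f(x)$. Part (d) below is the analogue, for sums of gaps, of an observation on maximum gaps in [3].

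**Lemma 2.** *The following hold for sequences $f$ and $g$.*

(a) *Restriction to a subinterval does not increase the defect.*

(b) *If $f$ and $g$ have the same domain, then $\operatorname{def}(f+g)\le\operatorname{def}(f)+\operatorname{def}(g)$.*

(c) *If $|f-g|\le c$ on a common domain of $N$ points, then $\operatorname{def}(f)\le\operatorname{def}(g)+2cN$.*

(d) $\operatorname{def}(f*g)\le\operatorname{def}(f)+\operatorname{def}(g)$.

*Proof.* For (a), (b), and (c), use the convex minorants $\breve f$, $\breve f+\breve g$, and $\breve g-c$, respectively.

For (d), cut each hull into linear pieces at its points of gap zero, which include both endpoints. Start at the pair of left endpoints. Traverse the pieces of the two hulls in order of nondecreasing slope, in unit steps, finishing each piece before starting another. This gives, for every $x$ in the domain of $f*g$, a pair $(a_x,b_x)$ with $a_x+b_x=x$. We call these pairs the *merge path*. Since the slopes are taken in sorted order,
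$$\Phi(x):=\breve f(a_x)+\breve g(b_x)$$
is convex and equals $(\breve f*\breve g)(x)$. Hence
$$0\le (f*g)(x)-\Phi(x)\le\gamma_f(a_x)+\gamma_g(b_x).$$
A point of positive gap is interior to a piece, so it occurs in exactly one pair. Summing over $x$ proves (d). ∎

**Lemma 3.** *Let $f$ and $g$ be $O(1)$-Lipschitz sequences of total length $N$ with $\operatorname{def}(f)+\operatorname{def}(g)\le A$, where $A\ge1$. Then $h=f*g$ can be computed in $\tilde O(NA^{1/3})$ time.*

*Proof.* Let $\delta=\lceil A^{1/3}\rceil$. Compute the hulls, the merge path, and $\Phi$ in linear time.

*Values close to $\Phi$.* Let $f'=\min(f,\lceil\breve f\rceil+\delta+1)$, and define $g'$ in the same way. Both have gaps at most $\delta+2$. By Theorem 2(a) we obtain $h'=f'*g'\le h$ in $\tilde O(N\delta)$ time.

Suppose that $h'(x)\le\Phi(x)+\delta$, and let $(a,b)$ attain $h'(x)$. Since $\breve f(a)+\breve g(b)\ge\Phi(x)$, we have $f'(a)\le\breve f(a)+\delta$ and $g'(b)\le\breve g(b)+\delta$. Thus $f'(a)=f(a)$ and $g'(b)=g(b)$, and so $h(x)=h'(x)$.

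*Values far from $\Phi$.* For every other $x$ we have $D:=h(x)-\Phi(x)>\delta$. Let $(a_x+t,b_x-t)$ attain $h(x)$. We claim that $|t|\le4\delta^2$. By symmetry assume $t>0$. The map
$$s(i)=\breve f(a_x+i)+\breve g(b_x-i)-\Phi(x)$$
is convex on $[0,t]$, with $s(0)=0$ and $s(t)\le D$. So $s(i)\le D/2$ for $0\le i\le t/2$. The definition of $h(x)$ gives
$$s(i)+\gamma_f(a_x+i)+\gamma_g(b_x-i)\ge D.$$
Hence the two gaps sum to at least $D/2$ for more than $t/2$ values of $i$. It follows that $A\ge tD/4$, and so $t\le4A/\delta\le4\delta^2$.

Now cut the domain of $h$ into blocks of at most $\ell=4\delta^2$ points, all but the last of size $\ell$. The merge path moves in unit steps. By the claim, the values still missing in one block depend only on one interval of $f$ and one of $g$, each with at most $3\ell$ points. We convolve these intervals by Theorem 2(b).

If $\ell\le N$, this takes $O(N/\ell)\cdot\tilde O(\ell^{3/2})=\tilde O(N\delta)$ time. Otherwise there is one block, and it takes time $\tilde O(N^{3/2})$, which is again $\tilde O(N\delta)$. ∎

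The defect of a $(\lambda,w)$-function is the defect of its table. The hull of the table has slopes between $-\lambda$ and $\lambda$ and meets the function at $\pm w$. It therefore stays convex when extended by the two linear tails. So enlarging the window does not change the defect.

Lemma 2(d) extends to these functions. Indeed, on any fixed interval, $f*g$ agrees with the convolution of sufficiently long restrictions of $f$ and $g$.

**Lemma 4.** *Apply an S- or P-operation to $(\lambda_i,w_i)$-functions $f_i$ with $\lambda_i\le3$. Let $A=\sum_i\operatorname{def}(f_i)$, and call $N=8+\sum_iw_i$ the size of the operation. The result is a $(\lambda,N)$-function with $\lambda\le 9$ and defect at most $A+O(N)$. Its table can be computed in $\tilde O(N(A+1)^{1/3})$ time.*

*Proof.* Lemma 1 gives the window, with $\lambda=\min_i\lambda_i$ or $\lambda=\sum_i\lambda_i$. The result differs everywhere by at most $72$ from $f_1*f_2$ or from $\sum_if_i$, so Lemma 2 bounds its defect.

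A P-operation takes $O(N)$ time. For an S-operation we use $f_1*f_2=(\bar f_1*\bar f_2)*V_\lambda$, apply Lemma 3, and minimize over the shifts. ∎

## 4 A Fixed Edge or Vertex on the Outer Face

Let $B$ be a biconnected partial 2-tree with $n\ge3$ vertices and SPQ-tree $T$. In preparation for Section 6, some vertices of degree two may be *marked*. A representation of $B$ is *valid* if every marked vertex has labels $1$ and $3$.

We describe the shape of a component by one integer, a variant of the spirality of [7]. The recurrences below are cost versions of the spirality relations in that paper. We derive them in the form we need.

Let $X$ be a component with poles $u$ and $v$. Each pole has at least one edge outside $X$. A pole is *open* if it has degree two in $X$ and degree three in $B$. Thus a pole that is not open has degree one in $X$ or degree four in $B$.

Let $X^+$ be $X$ with a pendant edge, called a *stub*, added at each open pole. The stub stands for the beginning of the third edge at that pole. The *tip* $u^+$ is the free end of the stub if $u$ is open, and is $u$ otherwise. We define $v^+$ likewise. A *layout* of $X$ is a representation of $X^+$ such that:

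1. both tips are on the outer face, and the stubs have rotation $0$;
2. every angle at a tip that lies in an inner face has label $1$;
3. every marked vertex other than $u$ and $v$ has labels $1$ and $3$.

The outer boundary of a layout consists of a *left path* and a *right path* from $u^+$ to $v^+$. The *shape* of the layout is the turn-number $\tau$ of the left path. By (O2), the right path has turn-number $\tau-d(X)$, where $d(X)=\deg_{X^+}(u^+)+\deg_{X^+}(v^+)-2$.

The *cost function* $f_X$ maps $\tau$ to the minimum cost of a layout of $X$ with shape $\tau$. Mirroring a layout and exchanging the poles preserves its shape, so $f_X$ does not depend on the order of the poles. For a single edge, $f_X=V_1$.

**S-nodes.** Let $X$ be the series composition of $X_1$ and $X_2$ at a vertex $z$. All edges of $B$ at $z$ belong to $X$. A pole of $X$ is open in $X$ exactly when it is open in the part containing it. In a layout of $X$, each part lies in the outer face of the other. So the layout restricts to layouts of $X_1$ and $X_2$, say with shapes $\tau_1$ and $\tau_2$. There are three cases.

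- If $\deg_B(z)=2$, the shape is $\tau_1+\tau_2+t$. Here $t$ is any value in $\{-1,0,1\}$, or in $\{-1,1\}$ if $z$ is marked.
- If $\deg_B(z)=3$, then $z$ is open in exactly one part. Its stub is the beginning of the edge of the other part. The turn at $z$ has already been counted, so the shape is $\tau_1+\tau_2$.
- If $\deg_B(z)=4$, all labels at $z$ are $1$, and the shape is $\tau_1+\tau_2-1$.

Conversely, any two layouts can be joined in these ways, since (O1) holds at $z$ and no inner face is created. We obtain the following.

**Lemma 5.** *The cost function of a series composition results from those of its parts by an S-operation. The operation is determined in constant time.*

**P-nodes.** Let $X$ be the parallel composition of $k\in\{2,3\}$ parts. No part has an open pole, because a pole with two edges in one part has at least two more edges in $B$.

Each part is an edge or a series composition. Hence a layout of $X$ orders the parts from left to right, say as $X_1,\dots,X_k$, with one face between consecutive parts. It restricts to layouts of the parts, with shapes $\tau_1,\dots,\tau_k$.

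Let $\alpha_i$ and $\beta_i$ be the labels at $u$ and $v$ in the face between $X_i$ and $X_{i+1}$. For this face, (O2) reads
$$\tau_{i+1}=\tau_i-d(X_i)-\alpha_i-\beta_i. \tag{1}$$
The shape $\tau$ of the layout of $X$ is $\tau_1$ plus the turns of the left path at the open poles. Each such turn is $-1$ or $0$. So the order and the labels at the poles determine integers $c_i$ with $\tau_i=\tau+c_i$.

Conversely, choose an order and labels at the poles that satisfy (O1) and condition 2 for $X$ and its parts. There is at least one such choice, and there are $O(1)$ of them. By (1), any layouts of the parts with shapes $\tau+c_i$ combine into a layout of $X$ with shape $\tau$.

At each pole the labels in inner faces sum to at most $2$. Hence $0\le\tau_1-\tau_i\le4$. Since also $0\le\tau_1-\tau\le2$, we obtain the following.

**Lemma 6.** *The cost function of a parallel composition results from those of its parts by a P-operation with shifts in $[-4,4]$. The operation is determined in constant time.*

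**Root.** Let $b(B)$ be the minimum cost of a valid representation of $B$. For a vertex $v$ of degree two or three, let $b(B,v)$ be the same minimum when $v$ must have a label of at least $2$ in the outer face. We obtain these values from *queries*, each located at a node of $T$.

An *edge query* is located at the Q-node of an edge $e=uv$. It asks for the minimum cost of a valid representation with $e$ on the outer face. It may also require an outer label of at least $2$ at a given endpoint of degree two. Edge queries yield $b(B)$, and $b(B,v)$ for all $v$ of degree two.

Such a representation restricts to a layout of $X=B-e$, with some shape $\tau$. After mirroring, we may assume that $e$ and the left path bound the outer face. For this face, (O2) reads
$$\operatorname{rot}(u,v)=\tau+t_u+t_v-4.$$
Here $t_u=0$ if $u$ is open. Otherwise $t_u+2\in\{1,2,3\}$ is the outer label at $u$. The same holds for $t_v$. Conversely, any layout of $X$, with any admissible labels at the poles that are not open, extends to $B$ by giving $e$ this rotation. So the answer is
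$$\min(f_X+g),\qquad\text{where } g(\tau)=\min_{c\in C}|\tau+c|$$
for a nonempty set $C\subseteq[-6,-2]$. Note that $g$ is a $(1,8)$-function.

A *vertex query* asks for $b(B,v)$, where $v$ has degree three. It is located at the node $\rho$ where the paths between the three Q-nodes of the edges at $v$ meet. Three of the components around $\rho$ contain $v$. So $\rho$ is a P-node with pole $v$, and it has exactly three neighbors.

Each face at $v$ lies between two of these components. Hence, when $v$ is on the outer face, the analysis of P-nodes applies to $B$ itself, with no stubs and with an outer label of at least $2$ at $v$. The labels in inner faces now sum to at most $3$ at each pole, so by (1) the three shapes differ by at most $6$. We have proved the following.

**Lemma 7.** *Consider a query at $\rho$, and let $X$ be the component on the side of any one neighbor of $\rho$. The answer is $\min(f_X+g)$. For an edge query, $g$ is a $(1,8)$-function. For a vertex query, $g$ results from the cost functions of the other two components by a P-operation. The function or the operation is determined in constant time.*

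**Windows.** Root $T$ at the node of a query. For a non-root node $\nu$, let $f_\nu$ be the cost function of the component formed by the leaves of its subtree, and let $m(\nu)$ be the number of these leaves.

Set $\lambda(\nu)=1$ for a Q-node. For an S-node let $\lambda(\nu)$ be the minimum of the values of its children, and for a P-node their sum. By induction, $\lambda(\nu)$ is at most the degree of either pole in the component. Hence $1\le\lambda(\nu)\le3$.

Section 5 needs a wider class than cost functions. For a Q-node $\nu$, a function *of type $\nu$* is any $(1,8)$-function. For an S-node or a P-node $\nu$, it is the result of any S-operation or P-operation, respectively, applied to one function of the type of each child. By Lemmas 5 and 6, $f_\nu$ has type $\nu$. By induction, if $g$ has type $\nu$, then so does its reflection $g^-(x)=g(-x)$.

We use heavy paths [18]. At each internal node choose a *heavy* child with largest $m$, and call the other children *light*. Follow heavy children from $\nu$, and let $z(\nu)$ be the heavy child of the sixth P-node encountered, counting $\nu$ itself if it is a P-node. Define
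$$w(\nu)=16\,\bigl(m(\nu)-m(z(\nu))\bigr).$$
If fewer than six P-nodes are encountered, define $w(\nu)=16\,m(\nu)$.

**Lemma 8.** *Every function of type $\nu$ is a $(\lambda(\nu),w(\nu))$-function. Moreover, $\sum_\nu w(\nu)=O(n\log^2n)$.*

*Proof.* Every operation has at least two operands. So, by Lemma 1 and induction, every function of type $\mu$ is a $(\lambda(\mu),16m(\mu)-8)$-function. This proves the first claim if $z(\nu)$ does not exist.

Otherwise let $z=z(\nu)$, and let $\mu$ be a node on the path from $z$ to $\nu$. Let $p$ count the P-nodes on this path above $z$, up to and including $\mu$. We show that every function of type $\mu$
$$\text{grows at rate }\min(\lambda(\mu),\,p-3)\text{ beyond }16\,(m(\mu)-m(z)).$$
For $\mu=z$ this holds because the function is $3$-Lipschitz.

For the inductive step apply Lemma 1, using the first paragraph for the light children. The threshold increases by at most $16$ times their total number of leaves. At an S-node, the new rate is the minimum of the old rate and the value $\lambda$ of the light child, as required. At a P-node, the rate and $\lambda$ increase by the same amount, which is at least one, while $p$ increases by one. This completes the induction. At $\mu=\nu$ we have $p=6$, so the rate is $\lambda(\nu)$.

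The sum of the values $w(\nu)/16$ counts the pairs $(\nu,e)$ such that the leaf $e$ lies in the subtree of $\nu$ but not in that of $z(\nu)$. Fix $e$. Its ancestors, including $e$ itself, lie on $O(\log n)$ heavy paths. On one such path, let $\mu$ be the lowest ancestor of $e$. If $\nu$ is on this path and $(\nu,e)$ is counted, then at most five P-nodes occur from $\nu$ down to $\mu$, excluding $\mu$. Runs of S-nodes have length $O(\log n)$, so there are $O(\log n)$ such nodes $\nu$. ∎

**Lemma 9.** *The tables of all functions $f_\nu$ can be computed in $\tilde O(n^{4/3})$ time. Within the same time, one can construct an optimal representation for the query at the root.*

*Proof.* Proceed bottom-up with Lemmas 4, 5, and 6, storing $f_\nu$ on the window $[-w(\nu),w(\nu)]$. By Lemma 8 this loses no information, and the sizes of the operations sum to $W=O(n\log^2n)$. All stored values are $O(n)$, because $f_\nu(0)=O(m(\nu))$ by induction and $f_\nu$ is $3$-Lipschitz.

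The function $V_1$ has defect zero. By Lemma 4, the defect of $f_\nu$ is at most a constant times the total size of the operations in its subtree. Thus all defects are $O(W)$, and the total time is $\tilde O(W\cdot W^{1/3})$.

Both functions in Lemma 7 increase as we move away from their windows, so we find an optimal shape at the root by a scan. We then recover optimal choices top-down. At a P-node there are $O(1)$ choices to try.

At an S-node with children $\nu_1$ and $\nu_2$, we minimize $f_{\nu_1}(x_1)+f_{\nu_2}(x_2)$ for $O(1)$ given values of $x_1+x_2$. Say $\lambda(\nu_1)\ge\lambda(\nu_2)$. If $x_1$ is outside the window of $\nu_1$, moving it toward the window does not increase the sum. So it suffices to scan this window. The recovery takes $O(W)$ time in total. ∎

## 5 A Free Outer Face

We now answer all queries in the time that Lemma 9 spends on one. Root $T$ at a Q-node $\rho_0$, with child $\nu_0$, and compute all functions $f_\nu$. This answers the queries at $\rho_0$.

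For $\nu\ne\rho_0$, let $F_\nu$ be the cost function of the component formed by the leaves *outside* the subtree of $\nu$. By Lemma 7, the answer to a query at $\nu$ is $\min(F_\nu+g)$ for a function $g$ of type $\nu$.

As in [5, 12, 13], we reuse the results of the first traversal. We have $F_{\nu_0}=V_1$. If $\nu$ has parent $\mu\ne\rho_0$, then Lemmas 5 and 6 give
$$F_\nu=\Omega_\nu(F_\mu).$$
Here $\Omega_\nu$ is an S-operation or a P-operation, according to the kind of $\mu$. Its other operands are the functions $f_\sigma$ of the siblings $\sigma$ of $\nu$.

The functions $F_\nu$ can have large windows even when the subtree of $\nu$ is small. Following the idea of [5], we keep only as much of $F_\nu$ as the other side can distinguish.

**Clipping.** For a function $f$, let $\operatorname{clip}_\nu(f)$ be the $(\lambda(\nu),w(\nu))$-function that agrees with $f*V_{\lambda(\nu)}$ on $[-w(\nu),w(\nu)]$.

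**Lemma 10.** *For every function $f$ and every $g$ of type $\nu$,*
$$\min(\operatorname{clip}_\nu(f)+g)=\min(f+g).$$
*If $f$ is a $(\lambda',N)$-function, then clipping takes $O(N+w(\nu))$ time and does not increase the defect.*

*Proof.* Write $\lambda=\lambda(\nu)$ and $w=w(\nu)$. By Lemma 8, $g$ is a $(\lambda,w)$-function. Since $g$ is $\lambda$-Lipschitz,
$$\min\bigl((f*V_\lambda)+g\bigr)=\min_y\Bigl(f(y)+\min_x\bigl(\lambda|x-y|+g(x)\bigr)\Bigr)=\min(f+g).$$
Both $f*V_\lambda$ and $\operatorname{clip}_\nu(f)$ are $\lambda$-Lipschitz, while $g$ grows at rate $\lambda$ beyond $w$. So the sum of either function with $g$ attains its minimum in $[-w,w]$, where the two functions agree.

The time bound follows from $f*V_\lambda=\bar f*V_{\min(\lambda,\lambda')}$. The defect bound follows from parts (a) and (d) of Lemma 2, since $V_\lambda$ has defect zero. ∎

**Top-down traversal.** We compute
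$$\hat F_{\nu_0}=\operatorname{clip}_{\nu_0}(V_1),\qquad \hat F_\nu=\operatorname{clip}_\nu\bigl(\Omega_\nu(\hat F_\mu)\bigr).$$
The function $\hat F_\nu$ may differ from $F_\nu$, even inside its window. It nevertheless gives the same answers.

**Lemma 11.** *For every $\nu\ne\rho_0$ and every $g$ of type $\nu$, we have $\min(\hat F_\nu+g)=\min(F_\nu+g)$.*

*Proof.* We use induction on the depth. For $\nu_0$ this is Lemma 10. Let $\nu$ have parent $\mu\neq\rho_0$. We construct a function $g'$ of type $\mu$ such that
$$\min(\Omega_\nu(h)+g)=\min(h+g')\qquad\text{for every function }h. \tag{2}$$

If $\mu$ is an S-node, then $\Omega_\nu(h)(y)=\min_{c\in C}(h*f_\sigma)(y+c)$, where $\sigma$ is the sibling of $\nu$. We take
$$g'(x)=\min_{c\in C}\,\min_y\bigl(g(y)+f_\sigma(y+c-x)\bigr)=\min_{c\in C}\,(g*f_\sigma^-)(x-c).$$

If $\mu$ is a P-node, then $\Omega_\nu(h)(y)=\min_{c\in C}\bigl(h(y+c_0)+\sum_\sigma f_\sigma(y+c_\sigma)\bigr)$, where $\sigma$ ranges over the siblings. We take
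$$g'(x)=\min_{c\in C}\Bigl(g(x-c_0)+\sum_\sigma f_\sigma(x+c_\sigma-c_0)\Bigr).$$
By Lemma 6, these shifts lie in $[-8,8]$.

In both cases $g'$ has type $\mu$, and (2) follows by exchanging the order of minimization. Now apply Lemma 10, equation (2), the induction hypothesis, and (2) again:
$$\min(\hat F_\nu+g)=\min(\Omega_\nu(\hat F_\mu)+g)=\min(\hat F_\mu+g')=\min(F_\mu+g')=\min(F_\nu+g).\qquad∎$$

**Lemma 12.** *The value $b(B)$ and all values $b(B,v)$ can be computed in $\tilde O(n^{4/3})$ time in total.*

*Proof.* Each table is an operand of at most three operations in the top-down traversal. By Lemma 8, the operations of both traversals have total size $W=O(n\log^2n)$. Clipping does not increase the value at $0$, so all stored values are again $O(n)$.

Let $N_\nu$ be the size of the operation $\Omega_\nu(\hat F_\mu)$. By Lemmas 4 and 10,
$$\operatorname{def}(\hat F_\nu)\le\operatorname{def}(\hat F_\mu)+\sum_\sigma\operatorname{def}(f_\sigma)+O(N_\nu).$$
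Expand this inequality along the path to the root. The siblings that appear have disjoint subtrees, so every operation of the two traversals contributes at most once. Hence $\operatorname{def}(\hat F_\nu)=O(W)$, and by Lemma 4 the traversal takes $\tilde O(W^{4/3})$ time.

Each node has $O(1)$ queries. By Lemmas 7, 8, and 11, a query at $\nu$ is answered by minimizing $\hat F_\nu+g$ over $[-w(\nu),w(\nu)]$. Each value of $g$ is available in constant time, so all queries take $O(W)$ time. ∎

## 6 Graphs with Cut Vertices

Let $G$ be a connected partial 2-tree with at least one edge. Call a block of $G$ *proper* if it is not a bridge. Mark every vertex that belongs to two proper blocks. Such a vertex has degree two in both. For a bridge $B$, set $b(B)=b(B,v)=0$.

The next lemma is a cost version of the conditions at cut vertices used for drawings without bends in [11, 13].

**Lemma 13.** *For distinct blocks $R$ and $B$, let $c(B,R)$ be the cut vertex of $B$ that separates it from $R$. The minimum cost of a representation of $G$ is the minimum, over all blocks $R$, of*
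$$\Psi(R)=b(R)+\sum_{B\ne R}b\bigl(B,c(B,R)\bigr).$$
*Representations attaining the terms of $\Psi(R)$ can be combined in linear time into a representation of $G$ of cost $\Psi(R)$.*

This gives our main result.

**Theorem 3.** *Let $G$ be an $n$-vertex partial 2-tree of maximum degree at most four. A planar orthogonal drawing of $G$ with the minimum number of bends over all planar embeddings can be computed in $\tilde O(n^{4/3})$ expected time, and deterministically in $n^{4/3+o(1)}$ time.*

*Proof.* Connected components can be drawn side by side, so assume that $G$ is connected and has an edge. Apply Lemma 12 to each proper block. If blocks $R$ and $R'$ share a cut vertex $c$, then
$$\Psi(R')=\Psi(R)-b(R)+b(R,c)-b(R',c)+b(R').$$
So one traversal of the block-cut tree finds a block $R$ minimizing $\Psi$.

For each proper block, apply Lemma 9 to one query that attains its term in $\Psi(R)$. Combine the representations by Lemma 13, and draw the result by Theorem 1. The sizes of the blocks sum to $O(n)$, which gives the time bounds. ∎

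*Proof of Lemma 13.* Take any representation of $G$, and let $R$ be a block with an edge on the outer face.

At a marked vertex, each of the two blocks has a cycle through that vertex. By planarity the edges of the two blocks do not alternate there. All four labels are $1$, so each block has labels $1$ and $3$ at that vertex. Thus the restriction to each proper block is valid.

For $B\ne R$, the part of $G$ that is attached at $c(B,R)$ and contains $R$ lies in the outer face of $B$. One of its edges splits the outer angle of $B$ at $c(B,R)$, so this angle has label at least $2$. Hence the cost is at least $\Psi(R)$.

For the converse, we first describe how to join two representations at a vertex $c$. Suppose the first has label $\alpha$ at $c$ in some face $\varphi$, the second has label $\beta$ at $c$ in its outer face, and $\alpha+\beta\ge6$. Insert the second into that angle of $\varphi$. Give the two new angles labels $x,y\ge1$ with $x+y=\alpha+\beta-4$. Then (O1) holds at $c$. The sum in (O2) for $\varphi$ changes by
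$$-4-(2-\alpha)-(2-\beta)+(2-x)+(2-y)=0.$$
So the result is a representation, and the costs add.

Root the block-cut tree at $R$ and process the cut vertices top-down. A cut vertex $c$ has at most one proper child block, and we attach that block first. If the parent block is a bridge, then $\alpha=4$ and $\beta\ge2$. If the parent block is proper, then $c$ is marked and we can take $\alpha=\beta=3$.

We then attach the child bridges, for which $\beta=4$. Before each such step $c$ has degree at most three, so it has a label $\alpha\ge2$. Each step takes constant time. ∎

## 7 Concluding Remarks

We have shown that bend minimization for partial 2-trees with a free embedding can be solved in truly subquadratic time, lowering the exponent of [9] from $3$ to $4/3$. We do not know whether near-linear time is possible. Every step of the algorithm takes $\tilde O(n)$ time except for the convolutions in Lemma 3. Thus an $\tilde O(NA^{\varepsilon})$ bound in that lemma would give an $\tilde O(n^{1+\varepsilon})$-time algorithm.

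It would also be interesting to let each edge have its own price per bend. Our bounds on the windows and on the defects both rely on the slopes of the cost functions being bounded by a constant.
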